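\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\ceq}{\coloneqq}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pu}{\overline{\Phi}}
\newcommand{\Pl}{\underline{\Phi}}

\title{A short proof of Zador's Theorem in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 41A60, 28A33, 49Q22}
\keywords{Carnot groups, optimal quantization, Zador's Theorem, subadditivity}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of two theorems of Di Marco and Iacobelli on Carnot groups: the asymptotic formula for the quantization error, and the weak convergence of the empirical measures of optimal centers. The upper bound is proved first, for all measures, by covering compact subsets of the level sets of the density with small tiles. Applied to the complement of a compact set in a cube, it gives the sharp lower bound for that set, and H\"older's inequality completes the argument.
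\end{abstract}

\maketitle

\section{Introduction}

The \emph{quantization problem} asks how well a measure $\mu$ on a metric space can be represented by $N$ points. For $r>0$, the loss is measured by the \emph{quantization error}
\begin{equation}\label{eq_V}
V_{N,r}(\mu)\ceq\inf_{1\leq\#\alpha\leq N}\int d(x,\alpha)^r\,d\mu(x),
\qquad d(x,\alpha)\ceq\min_{a\in\alpha}d(x,a).
\end{equation}
On $\R^n$ its decay is described by Zador's Theorem \cite{z82,bw82}, \cite[Theorem~6.2]{gl00}. If $\mu$ has a finite moment of order larger than $r$, then $N^{r/n}V_{N,r}(\mu)$ tends to a positive constant times $\|h\|_{L^{n/(n+r)}}$, where $h$ is the density of the absolutely continuous part of $\mu$. There are versions for Riemannian manifolds \cite{k12,ai25} and for rectifiable measures \cite{a26}. The last paper also gives two-sided bounds, with different constants, in metric measure spaces.

Di Marco and Iacobelli \cite[Theorems~1.2 and~1.3]{dmi26} recently proved the following two results for Carnot groups (see Definition~\ref{def_carnot}). They state them for $r\geq1$; the proof below works for every $r>0$.

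\begin{teo}\label{teo_main}
Let $\G$ be a Carnot group of homogeneous dimension $Q$, identified with $\R^n$ by exponential coordinates, and let $d$ be a left-invariant homogeneous distance on $\G$. Let $\leb_C$ be the Lebesgue measure on $C\ceq[-1/2,1/2)^n$, and set
\[
Q_r(C)\ceq\inf_{N\geq1}N^{\frac rQ}V_{N,r}(\leb_C).
\]
Then $Q_r(C)>0$. If $\mu$ is a probability measure on $\G$ with $\int_\G d(x,0)^{r+\gamma}\,d\mu<+\infty$ for some $\gamma>0$, and $h$ is the density of its absolutely continuous part with respect to $\leb^n$, then
\[
\lim_{N\to+\infty}N^{\frac rQ}V_{N,r}(\mu)=Q_r(C)\,\|h\|_{L^{\frac Q{Q+r}}}<+\infty.
\]
\end{teo}

\begin{teo}\label{teo_centers}
Let $\mu$ be as in Theorem~\ref{teo_main}, with $\int_\G h\,dx>0$. For each integer $N\geq1$, let $\alpha_N$ attain the infimum in \eqref{eq_V}. Then $\#\alpha_N=N$, and the measures $\nu_N(A)\ceq\#(\alpha_N\cap A)/N$ converge weakly to
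\[
\eta\ceq\frac{h^{\frac Q{Q+r}}}{\int_\G h^{\frac Q{Q+r}}\,dx}\,\leb^n.
\]
\end{teo}

The only earlier proof we know of is the one in \cite{dmi26}. Like the Euclidean proof in \cite{gl00}, it establishes the limit for one class of measures after another: the cube, finite unions of cubes, compactly supported densities, compactly supported singular measures, their sums, and finally general measures.

We replace this sequence of cases by one upper bound and one lower bound. Two observations make this possible.

First, the small tiles that \emph{meet} a compact set have almost the same total volume as the set, however irregular it is. Copying a good quantizer of $C$ into each of them gives the sharp upper bound on every compact set, null sets included, with no boundary layer left over. By inner regularity, $\mu$ is carried by compact sets that are null or on which its density is nearly constant. This yields the upper bound for every $\mu$.

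Second, the lower bound for a cube holds by the definition of $Q_r(C)$. If a compact subset of the cube could be quantized better than predicted, then so could the whole cube, because the upper bound applies to the \emph{complement} of the subset. So the lower bound holds for every compact set, and H\"older's inequality adds up the contributions of the pieces.

In this way $h$ is never approximated by functions constant on cubes. The Lebesgue differentiation theorem, Scheff\'e's lemma, the continuity of the $L^{Q/(Q+r)}$ quasi-norm and the $L^1$-stability estimate used in \cite{dmi26} are therefore not needed. Theorem~\ref{teo_main} also requires no separate cell problem, no limiting proportions of centers, no reduction to compact support and no existence result for optimal quantizers. The Euclidean theorem is not used; it is the special case $\G=\R^n$.

The individual tools have precedents, and our contribution is the shorter route just described. The tiling is \cite[Lemma~2.4]{fgn05}. Its use for quantization, and the dyadic proof of Pierce's Lemma \cite{p70} in this setting, are due to \cite{dmi26}. Copying one quantizer into many cells goes back to Zador, and shielding a set from distant centers by a fixed finite net is a device from \cite{gl00}. Subadditivity of the asymptotic coefficients is implicit in \cite{gl00} and explicit in \cite{ai25,a26}. The works closest in method are those of Ayd{\i}n \cite{a26}, who combines additivity properties with Pierce-type bounds to treat countable sums of measures, and of Hardin, Saff and Vlasiuk \cite{hsv}, who pass from cubes to compact subsets of $\R^n$ for general short-range functionals. Passing to the complement is the classical way of obtaining inner measure from outer measure. We prove all of these tools in the form needed, assuming only basic measure theory and the facts listed in Definition~\ref{def_carnot}.

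Section~\ref{sec_prelim} contains the notation and four elementary lemmas. Section~\ref{sec_pierce} proves Pierce's Lemma, and Section~\ref{sec_asym} proves the two theorems.

\section{Notation and preliminary results}\label{sec_prelim}

\begin{defi}\label{def_carnot}
A \emph{Carnot group} is a connected, simply connected Lie group $\G$ whose Lie algebra splits as $\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$, with $[\mathfrak g_1,\mathfrak g_i]=\mathfrak g_{i+1}$ for $1\leq i\leq s$ and $\mathfrak g_{s+1}=\{0\}$. Its \emph{homogeneous dimension} is $Q\ceq\sum_i i\dim\mathfrak g_i$. We use exponential coordinates for a basis ordered by layers. By the Baker--Campbell--Hausdorff formula there are polynomials $P_i$ with
\begin{equation}\label{eq_law}
(p\cdot x)_i=p_i+x_i+P_i(p_1,\dots,p_{i-1},x_1,\dots,x_{i-1}),\qquad i=1,\dots,n.
\end{equation}
The \emph{dilation} $\delta_\lambda$, $\lambda>0$, is the automorphism that multiplies $\mathfrak g_i$ by $\lambda^i$. Left translations preserve the Lebesgue measure $\leb^n$, and $\delta_\lambda$ multiplies volumes by $\lambda^Q$. A distance $d$ is \emph{left-invariant and homogeneous} if left translations preserve it and $\delta_\lambda$ multiplies it by $\lambda$. Such a distance induces the Euclidean topology \cite[Section~2]{lr19}. Hence the open balls $B(x,\rho)$ have volume $\omega\rho^Q$, with $0<\omega<+\infty$.
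\end{defi}

\begin{notation}
We fix $r,\gamma>0$ and put
\[
q\ceq\frac Q{Q+r},\qquad D\ceq\operatorname{diam}C,\qquad w(x)\ceq(1+d(x,0))^{r+\gamma}.
\]
Note that $(1-q)/q=r/Q$. We write $|A|\ceq\leb^n(A)$, $\leb_A\ceq\leb^n|_A$ and $A^\rho\ceq\{x:d(x,A)\leq\rho\}$. The letters $\mu,\mu'$ denote Borel measures on $\G$, of any total mass, for which $w$ is integrable, and $h$ is the density of the absolutely continuous part of $\mu$. The letters $\alpha,\beta$ denote non-empty finite subsets of $\G$.
\end{notation}

\begin{defi}
We allow every real $N\geq1$ in \eqref{eq_V} and define
\[
\Phi_N(\mu)\ceq N^{1-q}V_{N,r}(\mu)^q,\qquad
\Pu(\mu)\ceq\limsup_{N\to+\infty}\Phi_N(\mu),\qquad
\Pl(\mu)\ceq\liminf_{N\to+\infty}\Phi_N(\mu),
\]
and
\begin{equation}\label{eq_kappa}
\kappa\ceq Q_r(C)^q=\inf_{N\geq1}\Phi_N(\leb_C)=\inf_\beta\,(\#\beta)^{1-q}\Big(\int_C d(x,\beta)^r\,dx\Big)^q.
\end{equation}
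\end{defi}

In this notation, the formula in Theorem~\ref{teo_main} reads $\Phi_N(\mu)\to\kappa\int_\G h^q\,dx$.

\begin{lem}\label{lem_kappa}
We have $0<\kappa<+\infty$.
\end{lem}
\begin{proof}
Since $C$ is bounded, $\kappa$ is finite. Given $\beta$, choose $\rho$ with $(\#\beta)\,\omega\rho^Q=1/2$. Then $d(x,\beta)\geq\rho$ on at least half of $C$, so $(\#\beta)^{r/Q}\int_Cd(x,\beta)^r\,dx\geq\frac12(2\omega)^{-r/Q}$.
\end{proof}

We call the sets $\delta_\lambda(p\cdot C)$, $p\in\Z^n$, the \emph{$\lambda$-tiles}. Each has volume $\lambda^Q$ and diameter $\lambda D$.

\begin{lem}\label{lem_tiles}
For every $\lambda>0$ the $\lambda$-tiles partition $\G$, and at most $\lambda^{-Q}|A^{\lambda D}|$ of them meet a given set $A$.
\end{lem}
\begin{proof}
Given $y\in\G$, solve $p\cdot x=y$ one coordinate at a time. By \eqref{eq_law}, the $i$-th equation prescribes $p_i+x_i$, and so it determines $p_i\in\Z$ and $x_i\in[-1/2,1/2)$ uniquely. Thus the $1$-tiles partition $\G$, and so do their dilates. The $\lambda$-tiles that meet $A$ lie in $A^{\lambda D}$, and comparing volumes gives the bound.
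\end{proof}

The next lemma is the reason for taking the power $q$.

\begin{lem}\label{lem_sub}
We have $\Pu(\mu+\mu')\leq\Pu(\mu)+\Pu(\mu')$ and $\Pl(\mu+\mu')\leq\Pl(\mu)+\Pu(\mu')$.
\end{lem}
\begin{proof}
Let $a,b>0$ and let $t$ be large. The inequality $\Phi_{at}(\mu)\leq a$ is equivalent to $V_{at,r}(\mu)\leq at^{-r/Q}$. Taking the union of two sets of centers shows that $V_{(a+b)t,r}(\mu+\mu')\leq V_{at,r}(\mu)+V_{bt,r}(\mu')$. Therefore
\[
\Phi_{at}(\mu)\leq a\quad\text{and}\quad\Phi_{bt}(\mu')\leq b
\qquad\Longrightarrow\qquad
\Phi_{(a+b)t}(\mu+\mu')\leq a+b.
\]
Take $b>\Pu(\mu')$. The hypotheses hold for all large $t$ if $a>\Pu(\mu)$, and along a sequence $t\to+\infty$ if $a>\Pl(\mu)$. This gives the two inequalities.
\end{proof}

The following decomposition serves for both the upper and the lower bound.

\begin{lem}\label{lem_levels}
Let $U\subseteq\G$ be open and let $\theta>1$. There are disjoint compact sets $K_1,K_2,\ldots\subseteq U$, possibly empty, that cover $\mu$-almost all of $U$, and numbers $a_j>0$, such that for every $j$
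\[
|K_j|=0\qquad\text{or}\qquad a_j\leb_{K_j}\leq\mu|_{K_j}\leq\theta a_j\leb_{K_j}.
\]
Moreover,
\begin{equation}\label{eq_levels}
\sum_ja_j^q|K_j|\leq\int_Uh^q\,dx\leq\theta^q\sum_ja_j^q|K_j|.
\end{equation}
\end{lem}
\begin{proof}
Let $Z$ be a Borel set with $|Z|=0$ that carries the singular part of $\mu$. The disjoint sets
\[
U\cap Z\qquad\text{and}\qquad\{x\in U\setminus Z:\theta^k\leq h(x)<\theta^{k+1}\},\quad k\in\Z,
\]
cover $\mu$-almost all of $U$. By repeated use of inner regularity, each is a countable disjoint union of compact sets, up to a $\mu$-null set. List all these compact sets as $K_1,K_2,\dots$. Put $a_j\ceq1$ if $K_j$ comes from $U\cap Z$, and $a_j\ceq\theta^k$ if it comes from the $k$-th level set. Then the stated alternative holds. Since $a_j\leq h\leq\theta a_j$ $\leb^n$-a.e.\ on $K_j$, and $h=0$ $\leb^n$-a.e.\ on $U\setminus\bigcup_jK_j$, we obtain \eqref{eq_levels}.
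\end{proof}

\section{Pierce's Lemma}\label{sec_pierce}

Only finitely many of the sets $K_j$ will be used at a time, and the next estimate controls the rest of the measure. The construction is that of \cite[Section~3]{dmi26}, with tiles in place of balls.

\begin{lem}\label{lem_pierce}
There is a constant $c$, independent of $\mu$, such that $\Pu(\mu)\leq c\big(\int_\G w\,d\mu\big)^q$.
\end{lem}
\begin{proof}
Let $\ve>0$, $R\ceq3+D$, and $\lambda_k\ceq\ve2^{k(1+\gamma/r)}$ for integers $k\geq0$. Let $\alpha$ consist of the origin and, for each $k$ with $\lambda_k\leq2^k$, one point from every $\lambda_k$-tile that meets $B(0,2^{k+1})$. These tiles lie in $B(0,R2^k)$, so
\[
\#\alpha\leq1+\sum_{k\geq0}\omega\Big(\frac{R2^k}{\lambda_k}\Big)^Q=1+b\ve^{-Q},
\qquad b\ceq\omega R^Q\sum_{k\geq0}2^{-k\gamma Q/r}<+\infty.
\]
Given $x\in\G$, choose $k\geq0$ with $2^k\leq1+d(x,0)<2^{k+1}$. If $\lambda_k\leq2^k$, then $d(x,\alpha)\leq D\lambda_k$. Otherwise $d(x,\alpha)\leq d(x,0)\leq2\lambda_k$. In both cases $d(x,\alpha)^r\leq(R\lambda_k)^r\leq(R\ve)^rw(x)$. For $N>1$ we choose $\ve$ with $1+b\ve^{-Q}=N$ and obtain
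\[
V_{N,r}(\mu)\leq R^r\Big(\frac b{N-1}\Big)^{\frac rQ}\int_\G w\,d\mu.\qedhere
\]
\end{proof}

\section{Asymptotics of the quantization error}\label{sec_asym}

The section is arranged as follows.
\begin{enumerate}
\item Lemma~\ref{lem_upK} gives the upper bound on one compact piece, and Lemma~\ref{lem_up} sums over the pieces.
\item Lemma~\ref{lem_lowK} deduces the lower bound on one compact piece, and Lemma~\ref{lem_low} sums over the pieces. This proves Theorem~\ref{teo_main}.
\item Lemma~\ref{lem_low} holds on every open set, and this gives Theorem~\ref{teo_centers}.
\end{enumerate}

\subsection{The upper bound in Zador's Theorem}

\begin{lem}\label{lem_upK}
Let $\mu$ be concentrated on a compact set $K$, and let $a>0$. If $\mu\leq a\leb^n$, or if $|K|=0$, then $\Pu(\mu)\leq\kappa a^q|K|$.
\end{lem}
\begin{proof}
We may assume $K\neq\emptyset$. Fix $v>|K|$ and a set $\beta$ with $S$ points. Given $N$, put $\lambda\ceq(Sv/N)^{1/Q}$, so that $N^{1-q}\lambda^{rq}=(Sv)^{1-q}$. Since $K$ is compact, $|K^\rho|\to|K|$ as $\rho\to0$. Hence, by Lemma~\ref{lem_tiles}, for large $N$ at most $v\lambda^{-Q}=N/S$ of the $\lambda$-tiles meet $K$. For each such tile $\delta_\lambda(p\cdot C)$ take the centers $\delta_\lambda(p\cdot\beta)$. This uses at most $N$ centers.

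If $\mu\leq a\leb^n$, each of these tiles contributes at most $a\lambda^{Q+r}\int_Cd(x,\beta)^r\,dx$ to the error. Thus
\[
\Phi_N(\mu)\leq N^{1-q}\Big(av\lambda^r\int_Cd(x,\beta)^r\,dx\Big)^q
=a^qv\,S^{1-q}\Big(\int_Cd(x,\beta)^r\,dx\Big)^q.
\]
Let $N\to+\infty$, then let $v\to|K|$, and take the infimum over $\beta$ using \eqref{eq_kappa}.

If $|K|=0$, take $\beta=\{0\}$. Every point of $K$ is then within $\lambda D$ of a center, so $\Pu(\mu)\leq v^{1-q}(D^r\mu(K))^q$. Let $v\to0$.
\end{proof}

\begin{lem}\label{lem_up}
For every $\mu$ we have $\Pu(\mu)\leq\kappa\int_\G h^q\,dx$.
\end{lem}
\begin{proof}
Let $\theta>1$, apply Lemma~\ref{lem_levels} with $U=\G$, and set $F_m\ceq\G\setminus(K_1\cup\dots\cup K_m)$. By Lemmas~\ref{lem_sub}, \ref{lem_upK} and~\ref{lem_pierce},
\[
\Pu(\mu)\leq\sum_{j\leq m}\Pu(\mu|_{K_j})+\Pu(\mu|_{F_m})
\leq\kappa\theta^q\sum_{j\leq m}a_j^q|K_j|+c\Big(\int_{F_m}w\,d\mu\Big)^q.
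\]
The last sum is at most $\int_\G h^q\,dx$ by \eqref{eq_levels}. The sets $F_m$ decrease to a $\mu$-null set, so the last term tends to $0$ as $m\to+\infty$. Finally let $\theta\to1$.
\end{proof}

\subsection{The lower bound in Zador's Theorem}

\begin{lem}\label{lem_lowK}
For every compact set $K$ we have $\Pl(\leb_K)\geq\kappa|K|$.
\end{lem}
\begin{proof}
Choose $L$ so large that $E\ceq\delta_LC$ contains $K$. By scaling, $V_{N,r}(\leb_E)=L^{Q+r}V_{N,r}(\leb_C)$, so $\Phi_N(\leb_E)=L^Q\Phi_N(\leb_C)\geq\kappa|E|$ for every $N$. Lemma~\ref{lem_sub}, and then Lemma~\ref{lem_up} applied to $\leb_{E\setminus K}$, give
\[
\kappa|E|\leq\Pl(\leb_E)\leq\Pl(\leb_K)+\Pu(\leb_{E\setminus K})\leq\Pl(\leb_K)+\kappa|E\setminus K|.\qedhere
\]
\end{proof}

Theorem~\ref{teo_main} uses only the case $U=\G$ of the next lemma.

\begin{lem}\label{lem_low}
Let $U\subseteq\G$ be open and let $\ell<\kappa\int_Uh^q\,dx$. There is $M\geq0$ such that, for every $\alpha$,
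\begin{equation}\label{eq_low}
\big(\#(\alpha\cap U)+M\big)^{1-q}\Big(\int_Ud(x,\alpha)^r\,d\mu\Big)^q\geq\ell.
\end{equation}
\end{lem}
\begin{proof}
We may assume $\ell>0$. Apply Lemma~\ref{lem_levels} with $\theta>1$ such that $\theta^{1+q}\ell<\kappa\int_Uh^q\,dx$. By \eqref{eq_levels}, after relabelling there are $K_1,\dots,K_m$ of positive volume with $\kappa\sum_{j\leq m}a_j^q|K_j|\geq\theta\ell$.

By compactness, there is $\rho>0$ such that $K_1^\rho,\dots,K_m^\rho$ are disjoint subsets of $U$, and there are finite sets $\Gamma_j$ with $d(x,\Gamma_j)\leq\rho$ on $K_j$. By Lemma~\ref{lem_lowK}, we can fix $M_0\geq\max_j\#\Gamma_j$ such that $\theta\,\Phi_N(\leb_{K_j})\geq\kappa|K_j|$ for all $N\geq M_0$ and $j\leq m$.

Now let $\alpha$ be given, and put
\[
N_j\ceq\#(\alpha\cap K_j^\rho)+M_0,\qquad e_j\ceq\int_{K_j}d(x,\alpha)^r\,d\mu.
\]
If $x\in K_j$, every point outside $K_j^\rho$ is farther from $x$ than $\Gamma_j$ is. Hence $d(x,\alpha)\geq d\big(x,(\alpha\cap K_j^\rho)\cup\Gamma_j\big)$ on $K_j$, and so $e_j\geq a_jV_{N_j,r}(\leb_{K_j})$. By H\"older's inequality,
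\[
\ell\leq\sum_{j\leq m}a_j^q\,\Phi_{N_j}(\leb_{K_j})
\leq\sum_{j\leq m}N_j^{1-q}e_j^q
\leq\Big(\sum_{j\leq m}N_j\Big)^{1-q}\Big(\sum_{j\leq m}e_j\Big)^q.
\]
Since the $K_j^\rho$ are disjoint subsets of $U$, this gives \eqref{eq_low} with $M\ceq mM_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo_main}]
Lemma~\ref{lem_kappa} gives $Q_r(C)>0$. Let $\ell<\kappa\int_\G h^q\,dx$. In \eqref{eq_low} with $U=\G$, take the infimum over $\#\alpha\leq N$ to get $(N+M)^{1-q}V_{N,r}(\mu)^q\geq\ell$. Hence $\Pl(\mu)\geq\ell$. Together with Lemma~\ref{lem_up}, this shows that $\Phi_N(\mu)\to\kappa\int_\G h^q\,dx$. The limit is finite by Lemma~\ref{lem_pierce}. Raising to the power $1/q$ gives the stated formula.
\end{proof}

\subsection{Empirical measures of optimal centers}

As in \cite[Section~7.2]{gl00} and \cite{dmi26}, the limit is identified through the equality case of a convexity inequality.

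\begin{proof}[Proof of Theorem~\ref{teo_centers}]
The support of $\mu$ is infinite, so it contains a point $y\notin\alpha_N$. Adding $y$ to $\alpha_N$ strictly decreases $d(\cdot,\alpha_N)$ on a neighborhood of $y$, and hence strictly decreases the error. It follows that $\#\alpha_N=N$ and $V_{N,r}(\mu)>0$. Thus $\nu_N$ and
\[
\sigma_N\ceq\frac{d(\cdot,\alpha_N)^r}{V_{N,r}(\mu)}\,\mu
\]
are probability measures. So is $\eta$, since $0<\int_\G h^q\,dx<+\infty$.

Let $A$ be a Borel set with $\eta(\partial A)=0$, and let $(s,t)\in[0,1]^2$ be a limit point of the sequence $(\nu_N(A),\sigma_N(A))$. Apply \eqref{eq_low} with $U=\operatorname{int}A$ and $\alpha=\alpha_N$, and divide by $\Phi_N(\mu)$. This gives
\[
\Big(\nu_N(A)+\frac MN\Big)^{1-q}\sigma_N(A)^q\geq\frac\ell{\Phi_N(\mu)}.
\]
Pass to the limit using Theorem~\ref{teo_main}, and let $\ell\to\kappa\int_Uh^q\,dx=\kappa\int_Ah^q\,dx$. Do the same for $\G\setminus A$. With the weighted arithmetic--geometric mean inequality we obtain
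\begin{align*}
\eta(A)&\leq s^{1-q}t^q\leq(1-q)s+qt,\\
1-\eta(A)&\leq(1-s)^{1-q}(1-t)^q\leq(1-q)(1-s)+q(1-t).
\end{align*}
The leftmost terms add up to $1$, and so do the rightmost ones. All four inequalities are therefore equalities, which forces $s=t=\eta(A)$. Hence $\nu_N(A)\to\eta(A)$ whenever $\eta(\partial A)=0$. By the portmanteau theorem, $\nu_N$ converges weakly to $\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a26} A.~D. Ayd{\i}n, \emph{Asymptotics of the quantization problem on metric measure spaces}, Math. Ann. 394 (2026), Paper No.~48; arXiv:2503.18779.

\bibitem{ai25} A.~D. Ayd{\i}n and M.~Iacobelli, \emph{Asymptotic quantization of measures on Riemannian manifolds via covering growth estimates}, Adv. Math. 474 (2025), Paper No.~110311.

\bibitem{bw82} J.~A. Bucklew and G.~L. Wise, \emph{Multidimensional asymptotic quantization theory with $r$th power distortion measures}, IEEE Trans. Inform. Theory 28 (1982), 239--247.

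\bibitem{dmi26} M.~Di~Marco and M.~Iacobelli, \emph{Quantization of measures in Carnot groups}, arXiv:2606.09373 (2026).

\bibitem{fgn05} B.~Franchi, C.~E. Guti\'errez and T.~van Nguyen, \emph{Homogenization and convergence of correctors in Carnot groups}, Comm. Partial Differential Equations 30 (2005), 1817--1841.

\bibitem{gl00} S.~Graf and H.~Luschgy, \emph{Foundations of quantization for probability distributions}, Lecture Notes in Math. 1730, Springer, Berlin, 2000.

\bibitem{hsv} D.~Hardin, E.~B. Saff and O.~Vlasiuk, \emph{Asymptotic properties of short-range interaction functionals}, arXiv:2010.11937 (2020).

\bibitem{k12} B.~Kloeckner, \emph{Approximation by finitely supported measures}, ESAIM Control Optim. Calc. Var. 18 (2012), 343--359.

\bibitem{lr19} E.~Le~Donne and S.~Rigot, \emph{Besicovitch Covering Property on graded groups and applications to measure differentiation}, J. Reine Angew. Math. 750 (2019), 241--297; arXiv:1512.04936.

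\bibitem{p70} J.~N. Pierce, \emph{Asymptotic quantizing error for unbounded random variables}, IEEE Trans. Inform. Theory 16 (1970), 81--83.

\bibitem{z82} P.~L. Zador, \emph{Asymptotic quantization error of continuous signals and the quantization dimension}, IEEE Trans. Inform. Theory 28 (1982), 139--149.

\end{thebibliography}

\end{document}
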